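\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\bx{{\mathbf x}}
\def\bt{{\mathbf t}}

\begin{document}

\title{Polynomial Rings in Which Three Cubes Do Not Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\it Abstract}

We show that Waring's problem for cubes in a polynomial ring $K[t]$ over a field can require four summands, for instance when $K=\F_2(s)$. We find the number required for every infinite field of positive characteristic, apart from one family which we reduce to $\F_{16}$. In three or more variables over $\F_2$ or $\F_4$, almost every polynomial which is locally a sum of three cubes fails to be one globally.

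\bigskip

{\it MSC classification}: 11P05, 11T55, 11D25, 14G17

\medskip

{\it Keywords}: Waring's problem, sum of three cubes, polynomial identity, rational curve, local-global principle.

\section*{Introduction}

Serre and Vaserstein showed that the equation
$$x^3+y^3+z^3=t$$
has a solution in linear polynomials over $\F_q$ when $3\nmid q$ and $q\neq 2,4,7,13,16$, and Vaserstein found solutions of higher degree for $q=7,13$ (see \cite{Va91} and the account in \cite{BGW}). Hence three cubes suffice in every ring of prime characteristic $p\geq 5$. In characteristic two, four cubes suffice in $K[t]$ for every field $K\neq\F_2,\F_4$, but to our knowledge no field was known for which the fourth cube is needed. The difficulty is that the summands may have arbitrarily large degree. It also arises in the related problem of finding the constants $c\neq0$ for which $x^3+y^3+z^3=c$ has a nonconstant polynomial solution. Over $\Z$, such solutions are known only when $c$ is a cube or twice a cube (see \cite{Ch23}).

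In this paper we prove that the fourth cube can be needed. If $K$ is a rational function field over $\F_2$ or $\F_4$, then $t$ is a sum of four cubes in $K[t]$ and is not a sum of three, whatever their degrees. In particular, no polynomial identity covers an arithmetic progression of $\F_2[s]$ or $\F_4[s]$ by sums of three cubes. Browning, Glas and Wang \cite{BGW} suggest that most polynomials in one variable over these two fields satisfy the Hasse principle for sums of three cubes. We show that in three or more variables almost all locally representable polynomials violate it. We also find the constants $c$ with a polynomial parametrization over $\F_q(s)$ when $q\equiv 2 \bmod 3$ or $q=4$. We do not decide whether three cubes suffice in $\F_2[t]$, $\F_4[t]$, $\F_{16}[t]$ or $\Q[t]$.

There are four sections. Section 1 shows that a rational plane curve cannot move if it meets a smooth curve of positive genus only at fixed points. Section 2 uses this to descend representations by a ternary form to the field of constants. Section 3 applies the descent to Waring's problem in one variable, for cubes and more generally for the exponents $p^a+1$. Section 4 treats several variables.

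We use the following notation. The letter $K$ denotes a field of characteristic $p>0$ with algebraic closure $\bar K$. Let $\bar k$ be the algebraic closure of $\F_p$ in $\bar K$, and call $k=K\cap\bar k$ the field of constants of $K$. It is perfect. We fix a ternary form $\Phi$ of degree $m\geq3$ over $k$ such that the plane curve
$$C:\ \Phi=0$$
is smooth. A point of $\PP^2$ over an extension of $k$ is {\it constant} if the ratios of its coordinates are algebraic over $k$. A {\it rational curve} is an integral plane curve of geometric genus zero over an algebraically closed field. Since $C$ has positive genus, L\"uroth's theorem gives $C(L')=C(L)$ for every purely transcendental extension $L'/L$ of fields containing $k$.

For a commutative ring $A$, let $w_m(A)$ be the least $s$ such that every sum of $m$-th powers in $A$ is a sum of $s$ of them. We write $\bt=(t_1,\dots,t_r)$, and $K_\pi$ for the fraction field of $K[\bt]/(\pi)$ when $\pi$ is irreducible.

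\section{Rational Curves with Constant Contact}

In characteristic zero the rigidity of rational curves with prescribed contact can be studied by differential methods; see \cite{Ta96} for curves meeting a cubic at one place. In characteristic $p$ these methods miss inseparable families, which do occur in related situations (see \cite{CC21}, \cite{IIL}). We use instead the classical fact that the fibres of a blown-up ruled surface consist of rational curves, which in the language of valuations goes back to Abhyankar \cite{Ab56}.

\begin{lem}\label{ruled}
Let $B$ be a smooth projective connected curve over an algebraically closed field $\Omega_0\supseteq k$, and put $L=\Omega_0(B)$. If a rational map $\varphi:B\times\PP^1\dashrightarrow\PP^2_{\Omega_0}$ is dominant, then the induced morphism $\PP^1_L\to\PP^2_{\Omega_0}$ sends some closed point to the generic point of $C_{\Omega_0}$.
\end{lem}

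\begin{proof}
Blowing up finitely many points of $B\times\PP^1$ gives a smooth projective surface $Y$ on which $\varphi$ becomes a morphism $f$. It is proper and dominant, hence surjective. So there is an irreducible curve $\Gamma\subset Y$ with $f(\Gamma)=C_{\Omega_0}$.

Every component of a closed fibre of $Y\to B$ is isomorphic to $\PP^1$. By L\"uroth's theorem none of them maps onto $C_{\Omega_0}$, separably or not. Thus $\Gamma$ dominates $B$, and its generic point is the required closed point of the generic fibre $\PP^1_L$.
\end{proof}

\begin{prop}\label{rigid}
Let $R$ be a rational curve over an algebraically closed field $\Omega\supseteq\bar k$. If every point of $R\cap C$ is constant, then $R$ is defined over $\bar k$.
\end{prop}

\begin{proof}
Choose an algebraically closed subfield $\Omega_1\subseteq\Omega$ over which $R$ is defined and whose transcendence degree over $\bar k$ is as small as possible. This degree is finite. Suppose that it is positive, and take an algebraically closed subfield $\Omega_0\subset\Omega_1$ over which $\Omega_1$ has transcendence degree one.

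The geometric genus is unchanged by an extension of algebraically closed fields, so $R$ has a parametrization over $\Omega_1$. Its coefficients lie in a subfield $L=\Omega_0(B)$ for some smooth projective curve $B$, and $\Omega_1$ is an algebraic closure of $L$. The parametrization defines a rational map
$$\varphi:\ B\times\PP^1\dashrightarrow\PP^2_{\Omega_0}.$$

If $\varphi$ is not dominant, a nonzero form over $\Omega_0$ vanishes on $R$. As $\Omega_0$ is algebraically closed, $R$ is then defined over $\Omega_0$, contrary to the choice of $\Omega_1$.

If $\varphi$ is dominant, Lemma \ref{ruled} gives a point of $R(\Omega_1)$ lying over the generic point of $C_{\Omega_0}$. This is a nonconstant point of $R\cap C$, contrary to the hypothesis.
\end{proof}

The hypothesis may be omitted at one point.

\begin{cor}\label{onepoint}
If all points of $R\cap C$ with at most one exception are constant, then $R$ is defined over $\bar k$.
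\end{cor}

\begin{proof}
Let $P$ be the possible exception and $\mu\geq1$ its multiplicity in the divisor $R\cdot C$. Fix $O\in C(\bar k)$ and let $J$ be the Jacobian of $C$. The divisor $R\cdot C$ is linearly equivalent to a multiple of a line section defined over $\bar k$, so $\mu[P-O]\in J(\bar k)$. Multiplication by $\mu$ is a finite morphism, whence $[P-O]\in J(\bar k)$. Since $Q\mapsto[Q-O]$ is a closed immersion defined over $\bar k$, the point $P$ is constant. Now apply Proposition \ref{rigid}.
\end{proof}

\section{Descent to the Field of Constants}

\begin{definition}
The form $\Phi$ is universal over a field $L\supseteq k$ if $\Phi(\bx)=t$ has a solution $\bx\in L[t]^3$. A triple $\bx\in K[\bt]^3$ is degenerate if it is the product of a polynomial and a vector of $K^3$.
\end{definition}

By substitution, a form which is universal over $L$ represents every element of every commutative $L$-algebra.

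\begin{lem}\label{factor}
Suppose that a nondegenerate triple $\bx\in K[\bt]^3$ satisfies the equation of a rational curve $R$ defined over $\bar k$. Then
\begin{equation}\label{shape}
\bx=g\cdot\psi(u,v),
\end{equation}
where $\psi$ is a triple of binary forms over $k$ of the same degree $e\geq1$ without common zero, and $g,u,v\in K[\bt]$ are nonzero with $u/v\notin K$.
\end{lem}

\begin{proof}
Let $\Theta$ be the irreducible equation of $R$, scaled so that one coefficient is $1$. The forms over $\bar K$ which vanish at $\bx$ generate a prime ideal containing $\Theta$. Its zero set is not a point, because $\bx$ is nondegenerate and $K$ is algebraically closed in $K(\bt)$. So this ideal is $(\Theta)$. Vanishing at $\bx$ is a system of linear conditions over $K$ on the coefficients of a form. It follows that $\Theta$ has its coefficients in $K$, and hence in $K\cap\bar k=k$.

Regard $R$ as a curve over $k$. Its normalization is a smooth curve of genus zero which comes from a finite field, so it is isomorphic to $\PP^1_k$. Let $\psi$ define the normalization map $\PP^1_k\to R$. The point $\bx\in R(K(\bt))$ is not constant, so it lies over the generic point of $R$. Therefore it lifts to a point $(u:v)\in\PP^1(K(\bt))$, which is not in $\PP^1(K)$.

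Take $u$ and $v$ to be coprime polynomials. The ideal generated by the coordinates of $\psi$ contains a power of each variable. Hence the coordinates of $\psi(u,v)$ have no common prime factor. As $\bx$ is proportional to $\psi(u,v)$, it is a polynomial multiple of it.
\end{proof}

\begin{prop}\label{structure}
Let $n\in K[\bt]$ be nonconstant. Assume that $C(K_\pi)$ consists of constant points for every irreducible factor $\pi$ of $n$. Then every nondegenerate solution of $\Phi(\bx)=n$ in $K[\bt]^3$ has the form \eqref{shape}.
\end{prop}

\begin{proof}
We restrict $\bx$ to a generic line. Let $\mathbf a$ and $\mathbf b$ be $r$-tuples of new variables, and put
$$K'=K(\mathbf a,\mathbf b),\qquad \mathbf y(\tau)=\bx(\mathbf a+\tau\mathbf b)\in K'[\tau]^3.$$
Some ratio $\rho$ of two coordinates of $\bx$ is not in $K$. If $\rho(\mathbf a+\tau\mathbf b)$ were in $K'$, it would equal its value $\rho(\mathbf a)$ at $\tau=0$. This is impossible, as the $2r$ coordinates of $\mathbf a$ and $\mathbf a+\tau\mathbf b$ are algebraically independent over $K$. So $\mathbf y$ defines a nonconstant morphism $\PP^1_{K'}\to\PP^2_{K'}$. Its image over an algebraic closure of $K'$ is a rational curve $R$.

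A closed point of $\PP^1_{K'}$ which maps into $C$ is either $\infty$ or a zero of $\pi(\mathbf a+\tau\mathbf b)$ for an irreducible factor $\pi$ of $n$. In the first case its residue field is $K'$, and
$$C(K')=C(K)\subseteq C(K_\pi).$$
In the second case its residue field is isomorphic to $K_\pi(\mathbf b,\tau)$. This follows from Gauss's lemma, because $\mathbf a\mapsto\mathbf a+\tau\mathbf b$ is an automorphism of $K[\mathbf a,\mathbf b,\tau]$. We have $C(K_\pi(\mathbf b,\tau))=C(K_\pi)$.

Thus all points of $R\cap C$ are constant. By Proposition \ref{rigid}, $R$ has an equation $\Theta$ over $\bar k$. Setting $\tau=0$ in $\Theta(\mathbf y)=0$ gives $\Theta(\bx)=0$, and Lemma \ref{factor} applies.
\end{proof}

We come to the main result of this section.

\begin{thm}\label{descent}
Let $n\in K[\bt]$ be absolutely irreducible, and assume that $C(K_n)$ consists of constant points. Then $\Phi$ represents $n$ over $K[\bt]$ if and only if $\Phi$ is universal over $k$.
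\end{thm}

\begin{proof}
A form which is universal over $k$ represents $n$. Conversely, let $\Phi(\bx)=n$. The triple $\bx$ is nondegenerate, since $n$ is not a scalar multiple of an $m$-th power. By Proposition \ref{structure},
$$n=g^mG(u,v),\qquad G=\Phi(\psi),$$
where $G$ is a binary form of degree $me\geq3$ over $k$. Write $G=c\prod_i\ell_i^{e_i}$ with pairwise nonproportional linear forms $\ell_i$ over $\bar k$.

As $n$ is irreducible in $\bar K[\bt]$, the polynomial $g$ is a scalar, exactly one of the $\ell_i(u,v)$ is nonconstant, and its exponent is $1$. Let it be $\ell_1(u,v)$. At most one of the $\ell_i(u,v)$ is a scalar, since otherwise $u,v\in K$. Therefore
$$G=c\,\ell_1\ell_2^{me-1}.$$
The two roots of $G$ have different multiplicities and $k$ is perfect, so we may take $c,\ell_1,\ell_2$ over $k$. Solve $c\,\ell_1(U,V)=t$ and $\ell_2(U,V)=1$ for $U,V\in k[t]$. Then $\Phi(\psi(U,V))=t$.
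\end{proof}

\begin{cor}\label{universal}
If $C(K)=C(k)$, then $\Phi$ is universal over $K$ if and only if it is universal over $k$.
\end{cor}

\begin{proof}
Take $r=1$ and $n=t$ in Theorem \ref{descent}.
\end{proof}

For a scalar right hand side no assumption on $C(K)$ is needed.

\begin{prop}\label{param}
Let $c\in K^\times$. The equation $\Phi(\bx)=c$ has a nonconstant solution in $K[t]^3$ if and only if $c=c_0\gamma^m$, where $\gamma\in K^\times$, $c_0\in k^\times$, and $\Phi(\bx)=c_0$ has a nonconstant solution in $k[t]^3$.
\end{prop}

\begin{proof}
Sufficiency follows on multiplying a solution by $\gamma$. Conversely, let $\bx$ be a nonconstant solution over $K$. It is nondegenerate, and the rational curve which it parametrizes meets $C$ only at the image of $\infty$. By Corollary \ref{onepoint} and Lemma \ref{factor}, we have $c=g^mG(u,v)$ with $G=\Phi(\psi)$.

Hence $g$ is a scalar, and so is $\ell(u,v)$ for every linear factor $\ell$ of $G$. As in the previous proof, $G$ has only one root. So $G=c_0\ell^{me}$ with $c_0$ and $\ell$ over $k$, and
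$$c=c_0\bigl(g\,\ell(u,v)^e\bigr)^m.$$
The restriction of $\psi$ to the affine line $\ell=1$ is a nonconstant solution of $\Phi(\bx)=c_0$.
\end{proof}

\section{Waring's Problem in One Variable}

Until Theorem \ref{cubes}, let $Q>1$ be a power of $p$ and take
$$m=Q+1,\qquad \Phi=x^{Q+1}+y^{Q+1}+z^{Q+1}.$$
The curve $C$ is smooth. Sums of cubes in characteristic two are the case $Q=2$. The following lemma collects familiar facts. For cubes, its first part is the construction of Serre and Vaserstein in \cite{Va91}.

\begin{lem}\label{easy}
(1) If $C$ has a $K$-point which is not defined over $\F_{Q^2}$, then $\Phi$ is universal over $K$.

(2) If $K\not\subseteq\F_{Q^2}$ and $-1$ is an $m$-th power in $K$, then $t$ is a sum of four $m$-th powers in $K[t]$.

(3) The polynomial $t$ is not a sum of two $m$-th powers in $K[t]$.

(4) The form $\Phi$ is not universal over any subfield of $\F_{Q^2}$.
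\end{lem}

\begin{proof}
(1) Represent the point by $P=(P_1,P_2,P_3)\in K^3$. After permuting the coordinates we have $\delta=P_1P_2^{Q^2}-P_2P_1^{Q^2}\neq0$. For $P'=(P_2^Q,-P_1^Q,0)$,
$$\Phi(tP+P')=\delta t+\Phi(P').$$
An affine change of the variable gives the claim.

(2) Choose $a\in K\setminus\F_{Q^2}$ and make an affine change of the variable in
\begin{equation}\label{four}
(t-a^Q)^{m}-t^{m}+(at+1)^{m}-(at)^{m}=(a-a^{Q^2})t+a^{Qm}+1.
\end{equation}

(3) Over $\bar K$ the form $x^m+y^m$ is a product of $m\geq3$ nonproportional linear forms. If its value is $t$, two of these take scalar values. Then $x$ and $y$ are scalars, which is absurd.

(4) Every $m$-th power in $\F_{Q^2}$ lies in $\F_Q$. So an identity $\Phi(\bx)=t$ would fail at any element of $\F_{Q^2}\setminus\F_Q$.
\end{proof}

The argument in (4) does not apply when $K$ is infinite, since the coefficients of $\bx$ may have poles at every place of $K$ with residue field in $\F_{Q^2}$. Corollary \ref{universal} shows that such poles do not help.

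\begin{thm}\label{hermitian}
Assume that $K\not\subseteq\F_{Q^2}$ and that $-1$ is a $(Q+1)$-th power in $K$.

(1) If $C$ has a $K$-point which is not defined over $\F_{Q^2}$, then $w_{Q+1}(K[t])=3$.

(2) If $C$ has no such point and $k\subseteq\F_{Q^2}$, then $w_{Q+1}(K[t])=4$.
\end{thm}

\begin{proof}
By substitution and Lemma \ref{easy} (2) and (3), $w_{Q+1}(K[t])$ is the least number of summands needed for $t$, and it is $3$ or $4$. The first assertion is then Lemma \ref{easy} (1). In the second case $C(K)=C(k)$. By Lemma \ref{easy} (4) and Corollary \ref{universal}, $\Phi$ is not universal over $K$.
\end{proof}

For instance, $w_{Q+1}(\F_{Q^2}(s)[t])=4$ for every prime power $Q$.

We now specialize to cubes. One has $w_3(K[t])=1$ if $p=3$, and $w_3(K[t])=3$ if $p\geq5$ by \cite{Va91}. The remaining characteristic is covered by the next theorem.

\begin{thm}\label{cubes}
Let $K\neq\F_2,\F_4$ be a field of characteristic two.

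(1) If $x^3+y^3+z^3=0$ has a solution in $K$ with $xyz\neq0$, then $w_3(K[t])=3$.

(2) Otherwise $k$ is $\F_2$, $\F_4$ or $\F_{16}$, and
$$w_3(K[t])=\begin{cases}4&\text{if $k=\F_2$ or $\F_4$,}\\ w_3(\F_{16}[t])&\text{if $k=\F_{16}$.}\end{cases}$$
\end{thm}

\begin{proof}
The points of $C(\F_4)$ are exactly the nine points of $C$ with $xyz=0$. So (1) follows from Theorem \ref{hermitian}.

Since $\#C(\F_2)=3$, the Frobenius eigenvalues of $C$ are $\pm\sqrt{-2}$. Hence
$$\#C(\F_{2^f})=\begin{cases}2^f+1&\text{if $f$ is odd,}\\ \bigl((-2)^{f/2}-1\bigr)^2&\text{if $f$ is even.}\end{cases}$$
Three of these points have $xyz=0$ when $f$ is odd, and nine when $f$ is even. So there are other points unless $f=1,2,4$. This gives the list of constant fields in (2). The values of $w_3$ follow from Theorem \ref{hermitian} when $k\subseteq\F_4$, and from Corollary \ref{universal} and Lemma \ref{easy} when $k=\F_{16}$.
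\end{proof}

\begin{exa}
Let $K$ be the function field of a smooth projective geometrically connected curve over $\F_2$ or $\F_4$ which is rational or ordinary. Then
$$w_3(K[t])=4,\qquad\text{while}\qquad w_3(K_v[t])=3$$
for every completion $K_v$ of $K$.
\end{exa}

\begin{proof}
The cubic $C$ is supersingular, so it is not a quotient of the Jacobian of such a curve. Thus $C(K)=C(k)$. On the other hand $C(K_v)$ is infinite by Hensel's lemma. Theorem \ref{cubes} gives both values.
\end{proof}

\begin{cor}\label{degreeone}
A sum of three cubes in $\F_4[t_1,\dots,t_r]$ cannot have degree exactly one in any of the variables.
\end{cor}

\begin{proof}
If it had degree one in $t_r$, then $x^3+y^3+z^3$ would be universal over $\F_4(t_1,\dots,t_{r-1})$. This contradicts Corollary \ref{universal} and Lemma \ref{easy} (4).
\end{proof}

Thus there is no identity $x^3+y^3+z^3=a(s)t+b(s)$ with $a\neq0$ over $\F_2$ or $\F_4$. By \eqref{four}, the polynomial $(s^4+s)t+s^6+1$ is a sum of four cubes in $\F_2[s,t]$, and it is not a sum of three.

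\begin{exa}
Let $K=\F_q(s)$ with $q\equiv2\bmod 3$ or $q=4$, and let $c\in K^\times$. Then $x^3+y^3+z^3=c$ has a nonconstant solution in $K[t]$ if and only if $c$ is a cube in $K$.
\end{exa}

\begin{proof}
If $c=\gamma^3$, take $(t,-t,\gamma)$. Conversely, write $c=c_0\gamma^3$ as in Proposition \ref{param}. If $q\equiv2\bmod3$, every $c_0\in\F_q^\times$ is a cube. If $q=4$, setting $t=0$ shows that $c_0$ is a sum of cubes in $\F_4$, so $c_0=1$.
\end{proof}

\section{Polynomials in Several Variables}

In this section $K=k$ is finite, $r\geq3$, and $\Phi$ is again any smooth ternary form of degree at least three. The {\it density} of a subset of $k[\bt]$ is the limit, as $N\to\infty$, of its proportion among the polynomials of degree at most $N$. We identify these polynomials with the forms of degree $N$ in $r+1$ variables.

The {\it singular scheme} of a hypersurface $H\subset\PP^r$ is defined in each standard affine chart by the equation of $H$ and its partial derivatives. We say that a hypersurface of degree $N\geq4$ is {\it mild} if its singular scheme is finite of degree at most $N-3$. A mild hypersurface is geometrically integral, because two components, or a multiple one, would give a singular locus of dimension at least $r-2$.

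We use Poonen's Bertini theorem \cite[Theorem 1.1]{Po04} in the following form. If $S$ is a finite set of closed points of $\PP^r_k$, then the forms whose hypersurface is smooth outside $S$ have density
$$\prod_{P\notin S}\bigl(1-\#k(P)^{-r-1}\bigr),$$
where the product runs over closed points and converges.

\begin{lem}\label{mild}
The forms which define mild hypersurfaces have density one.
\end{lem}

\begin{proof}
The product above tends to $1$ as $S$ grows. So it suffices to prove the following for a fixed closed point $P$: the forms whose singular scheme has length greater than $T$ at $P$ have a density which tends to $0$ as $T\to\infty$.

Work in an affine chart containing $P$, with coordinates $t_1,\dots,t_r$. Let $(A,\mathfrak m)$ be the completed local ring at $P$, with its Haar probability measure. For $f\in A$ put $I_f=(f,\partial_1f,\dots,\partial_rf)$. By Nakayama's lemma, $A/I_f$ has length greater than $T$ if and only if $A/(I_f+\mathfrak m^{T+1})$ does. This depends only on $f$ modulo $\mathfrak m^{T+2}$. For large $N$ the polynomials of degree at most $N$ map onto $A/\mathfrak m^{T+2}$. So the density in question is the measure of the corresponding subset of $A$. As $T\to\infty$, these subsets decrease to the set of $f$ for which $A/I_f$ has infinite length.

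We show that this set has measure zero by the decoupling device of \cite{Po04}. Choose $f_0,g_1,\dots,g_r\in A$ independently at random. Then $f=f_0+\sum_ig_i^pt_i$ is Haar distributed, and
$$\partial_if=\partial_if_0+g_i^p.$$
Fix $f_0,g_1,\dots,g_{i-1}$, and let $\mathfrak p\neq\mathfrak m$ be one of the finitely many minimal primes over $(\partial_1f,\dots,\partial_{i-1}f)$. The $g_i$ with $\partial_if\in\mathfrak p$ form at most one coset of $\mathfrak p$, which has measure zero because $A/\mathfrak p$ is infinite. By induction on $i$, the ring $A/(\partial_1f,\dots,\partial_if)$ almost surely has dimension at most $r-i$. The case $i=r$ proves the claim.
\end{proof}

\begin{lem}\label{nomap}
If $H\subset\PP^r_{\bar k}$ is mild, then every rational map from $H$ to $C_{\bar k}$ is constant.
\end{lem}

\begin{proof}
First let $r=3$. Then $H$ is a normal surface with $\omega_H=\OO_H(N-4)$. It has a resolution $\sigma:\tilde H\to H$, and $R^1\sigma_*\omega_{\tilde H}=0$. Both facts hold for surfaces in every characteristic (see \cite{Li78} and \cite[Theorem 10.4]{Ko13}). Write $\sigma_*\omega_{\tilde H}=\mathcal I\,\omega_H$ for an ideal sheaf $\mathcal I$.

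In an affine chart where $H$ has equation $f$, the sheaf $\omega_H$ has a generator $\eta$ with
$$(\partial_lf)\,\eta=\pm\,dt_i\wedge dt_j\qquad\text{for }\{i,j,l\}=\{1,2,3\}.$$
The right hand side is regular on $\tilde H$, so $\partial_lf\in\mathcal I$. Hence $\mathcal I$ defines a subscheme of the singular scheme, of degree at most $N-3$. Such a scheme imposes independent conditions on the forms of degree $N-4$. Since $H^1(H,\OO_H(N-4))=0$, we obtain
$$H^1(\tilde H,\omega_{\tilde H})=H^1(H,\mathcal I(N-4))=0.$$
Serre duality gives $H^1(\tilde H,\OO_{\tilde H})=0$. So the Picard and Albanese varieties of $\tilde H$ are trivial. As $C_{\bar k}$ embeds in its Jacobian, the claim follows.

Now let $r\geq4$, and suppose that $\varphi:H\dashrightarrow C_{\bar k}$ is not constant. Consider the triples $(P,P',\Lambda)$, where $P\neq P'$ are points of $H$ and $\Lambda$ is a linear space of dimension three containing both. They form an irreducible variety which maps onto the Grassmannian of all $\Lambda$. The condition that $\varphi$ be defined at $P$ and $P'$ with different values is open and nonempty. By Bertini's theorem, so is the condition that $\Lambda\cap H$ be a smooth surface, because $H$ has finitely many singular points. A triple satisfying both conditions contradicts the case $r=3$.
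\end{proof}

\begin{thm}\label{density}
Let $k$ be finite and $r\geq3$. If $\Phi$ is universal over $k$, it represents every element of $k[t_1,\dots,t_r]$. Otherwise the elements which it represents have density zero.
\end{thm}

\begin{proof}
The first assertion follows by substitution. Suppose that $\Phi$ is not universal, and let $n$ be a polynomial whose hypersurface is mild. Then $n$ is absolutely irreducible. By Lemma \ref{nomap}, the curve $C$ has only constant points over the function field of this hypersurface. Theorem \ref{descent} shows that $\Phi$ does not represent $n$. These $n$ have density one by Lemma \ref{mild}.
\end{proof}

No bound on the degrees of the representing polynomials is imposed in Theorem \ref{density}. We finish by comparing it with the local conditions for sums of three cubes.

\begin{cor}\label{hasse}
Let $k=\F_2$ or $\F_4$ and $r\geq3$. The following conditions on $n\in k[t_1,\dots,t_r]$ are equivalent.

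(1) $n$ is a sum of cubes.

(2) All values of $n$ on $\F_4^r$ lie in $\F_2$.

(3) $n$ is a sum of three cubes in the completion of $k[t_1,\dots,t_r]$ at every maximal ideal.

\noindent The polynomials satisfying these conditions have positive density, and the sums of three cubes have density zero.
\end{cor}

\begin{proof}
Each of (1) and (3) implies (2), because the cubes of $\F_4$ lie in $\F_2$.

Assume (2). Then $n-n^3$ vanishes on $\F_4^r$, so
$$n=n^3+\sum_{i=1}^r(t_i^4+t_i)g_i$$
with $g_i\in k[\bt]$. Each term $(t_i^4+t_i)g_i$ is a sum of cubes by \eqref{four}. This proves (1).

For (3), Hensel's lemma reduces us to writing the image $c$ of $n$ in each residue field $\kappa$ as a sum of three cubes which are not all zero. If $c\in\F_2$, use $(1,1,0)$ or $(1,0,0)$. Otherwise $\#\kappa\geq8$ by (2). The smooth cubic $x^3+y^3=cz^3$ then has at least $(\sqrt{\#\kappa}-1)^2>3$ points over $\kappa$. One of them has $z\neq0$, and (3) follows.

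Condition (2) depends only on the class of $n$ modulo the ideal generated by the $t_i^4+t_i$, which has finite index, and it holds for the zero class. So it defines a set of positive density. The last assertion follows from Theorem \ref{density} and Lemma \ref{easy} (4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab56} S. Abhyankar, {\it On the valuations centered in a local domain}, Amer. J. Math. {\bf 78} (1956), 321--348.

\bibitem{BGW} T. Browning, J. Glas and V. Y. Wang, {\it Sums of three cubes over a function field}, arXiv:2402.07146.

\bibitem{CC21} Q. Chen and R. Contreras, {\it Plane $\mathbb A^1$-curves on the complement of strange rational curves}, arXiv:2108.09024.

\bibitem{Ch23} A. Choudhry, {\it Expressing an integer as a sum of cubes of polynomials}, arXiv:2311.07325.

\bibitem{IIL} K. Ito, T. Ito and C. Liedtke, {\it Deformations of rational curves in positive characteristic}, arXiv:1803.04448.

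\bibitem{Ko13} J. Koll\'ar, {\it Singularities of the Minimal Model Program}, Cambridge Tracts in Mathematics {\bf 200}, Cambridge University Press, 2013.

\bibitem{Li78} J. Lipman, {\it Desingularization of two-dimensional schemes}, Ann. of Math. {\bf 107} (1978), 151--207.

\bibitem{Po04} B. Poonen, {\it Bertini theorems over finite fields}, Ann. of Math. {\bf 160} (2004), 1099--1127.

\bibitem{Ta96} N. Takahashi, {\it Curves in the complement of a smooth plane cubic whose normalizations are $\mathbb A^1$}, arXiv:alg-geom/9605007.

\bibitem{Va91} L. N. Vaserstein, {\it Sums of cubes in polynomial rings}, Math. Comp. {\bf 56} (1991), 349--357.

\end{thebibliography}

\end{document}
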